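# Polynomial higher Hessians as determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^r$ be a smooth complete intersection curve in characteristic zero. For every $m$ we construct a square matrix of forms on $\mathbb P^r$ whose determinant cuts $X$ along its divisor of $m$-flexes. We also give a formula for a polynomial $m$-Hessian that is a covariant of the equations of $X$. For plane curves, and for every $m$, a covariant $m$-Hessian is the determinant of a single explicit equivariant matrix. This answers a question of Cukierman, whose determinantal Hessians were rational functions.

**Contents.**
§1 Introduction.
§2 A lifting operator.
§3 Covariant Taylor series.
§4 A resolution of the principal parts.
§5 Hessians.

## §1 Introduction.

The flexes of a smooth plane curve are cut out by the determinant of a matrix of forms derived from its equation. We show in this article that the same holds for flexes of every order on every smooth complete intersection curve.

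Let $k$ be an algebraically closed field of characteristic zero, and let $X\subset\mathbb P^r$ be a smooth curve defined by forms $F_1,\dots,F_{r-1}$ of degrees $d_1,\dots,d_{r-1}$. Fix $m\ge1$ and put $n+1=h^0(X,\mathcal O_X(m))$. A point of $X$ is an *$m$-flex* if some nonzero section of $\mathcal O_X(m)$ vanishes there to order greater than $n$. These points, with their weights, form the divisor of the Wronskian, which is the determinant of the Taylor map
$$\tau:H^0(X,\mathcal O_X(m))\otimes\mathcal O_X\to\mathcal P^n_X(\mathcal O_X(m)).$$
An *$m$-Hessian* is a form on $\mathbb P^r$ that cuts this divisor on $X$. It is *covariant* if it is a polynomial in the $F_j$ and is compatible with the action of $GL_{r+1}$, up to a character.

Besides the formula of Hesse, the classical examples are a 1-Hessian in $\mathbb P^3$ due to Clebsch ([S], Art. 363) and the 2-Hessian of a plane curve due to Cayley [Ca]. One coefficient of the latter was corrected by Maugesten and Moe [MM].

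The general problem was taken up by Cukierman [Cu]. He proved by complete reducibility that a covariant $m$-Hessian exists, and he computed its multidegree ([Cu], (5.11)). His aim was to write it as the determinant of an explicit complex of graded free modules on $\mathbb P^r$. The maps in his main theorem ([Cu], (5.19)) form a complex only modulo the $F_j$. The outcome is therefore a quotient of two forms, depending on a choice of minors, and he asked for a construction that produces a polynomial. More recently Nawara [N], working with plane quartics, wrote the product of a Hessian and a power of an auxiliary linear form as a determinant modulo the equation of the curve. We know of no earlier formula for a polynomial Hessian that is valid for all $m$.

We prove the following.

**(a)** For every $X$ and every $m$ there is an explicit square matrix of forms on $\mathbb P^r$ whose determinant is an $m$-Hessian (Theorem (5.1)). For $X$ nondegenerate and not a conic, its size is $n+1+(r-1)\lfloor(n+1)/2\rfloor$, and its restriction to $X$ is quasi-isomorphic to $\tau$. Its entries are universal covariants of the $F_j$ and of forms representing a basis of $H^0(X,\mathcal O_X(m))$.

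**(b)** For all $r,m,d_1,\dots,d_{r-1}$, a covariant polynomial $m$-Hessian, of the multidegree found in [Cu], is obtained by applying an explicit differential operator to the determinant of an augmented Koszul complex (Theorem (5.3)).

**(c)** For plane curves and all $m$, and in $\mathbb P^r$ for $m\le\min d_j$, a covariant Hessian of that multidegree is the determinant of an explicit equivariant matrix (Theorem (5.4)). Here, as in (a), $X$ is nondegenerate and not a conic.

In the remaining range, $r\ge3$ and $m>\min d_j$, statements (a) and (b) hold but we do not combine them in a single explicit formula. We do obtain an equivariant matrix there. Its construction uses a Reynolds operator, and its determinant carries a power of the discriminant.

The construction rests on an extension of Euler's formula $s=\frac1m\sum x_a\,\partial s/\partial x_a$. To each form $s$ we attach a Taylor series $\mathcal J(s)$ along the curve, in a variable $t$. We then write $\mathcal J(s)$ as a combination of $\mathcal J(x_0),\dots,\mathcal J(x_r)$ whose coefficients are series in $t^2$ with polynomial terms. This gives a resolution of $\mathcal P^n_X(\mathcal O_X(m))$ with only two terms, through which $\tau$ factors. No relation between consecutive differentials has to be lifted to $\mathbb P^r$, so the difficulty met in [Cu] does not arise.

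Several tools are borrowed. The auxiliary covector in §2 is Jouanolou's device [J], and the operator $L$ is modelled on Kostant's Laplacian [Ko]. Analytic homotopy formulas on complete intersections can be found in [An] and [HP]. The derivation $D$ of §3 goes back to Cayley; see [GR] for its use on singular curves. The recursion (3.4) is Zagier's recursion for Rankin–Cohen algebras, and $\mathcal J(s)$ is the corresponding Cohen–Kuznetsov series [Z].

## §2 A lifting operator.

Our formulas will first be written with the help of a hyperplane at infinity. In this section we construct operators that remove the hyperplane and return polynomials.

**(2.1)** Let $r\ge2$, $c=r-1$ and $e=\sum d_j-r-1$. For $J\subset\{1,\dots,c\}$ put $d_J=\sum_{j\in J}d_j$. Let $A_\mu$ be the space of forms of degree $\mu$ in $x=(x_0,\dots,x_r)$. Let $R$ be the polynomial ring in the coefficients of generic forms $F_j$ of degree $d_j\ge1$. The coefficients of an auxiliary form $s$ are adjoined as parameters when needed. We write $\partial f$ for the gradient of $f$, and a dot for the pairing of covectors with vectors.

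Let $z=(z_0,\dots,z_r)$ be a variable covector and put
$$U=\{(F,x,z):\ F_1(x)=\dots=F_c(x)=0,\ z\cdot x=1\}.$$
This is a bundle of affine spaces over $k^{r+1}\setminus\{0\}$. Hence $U$ is smooth and irreducible, and its units are constant. The de Rham complex of $U$ in the direction of $z$ is
$$\Omega=R[x,z]\otimes\wedge(\theta_0,\dots,\theta_r)\big/\big(z\cdot x-1,\ \theta\cdot x,\ F_1(x),\dots,F_c(x)\big),\qquad \mathrm d=\sum\theta_i\frac{\partial}{\partial z_i}.$$
Here $\Omega^0=\mathcal O(U)$, and the modules $\Omega^q$ are locally free. The word *degree*, without qualification, refers to the grading with $\deg x_i=1$ and $\deg z_i=\deg\theta_i=-1$.

An expression is a *covariant of index $w$* if it is multiplied by $(\det\gamma)^w$ when, for $\gamma\in G=GL_{r+1}$, all forms and covectors are composed with $\gamma$ and all vectors are transformed by $\gamma^{-1}$. A covector $T$ is a covariant if $T\cdot y$ is one, for an additional vector $y$. Covariants are taken homogeneous for the degree and in each of the forms.

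**(2.2)** Adjoin $G$-invariant odd variables $\zeta_1,\dots,\zeta_c$, where $\zeta_j$ has degree $d_j$ and counts as linear in $F_j$. Put
$$\mathcal K=R[x,z]\otimes\wedge(\theta,\zeta),\qquad \mathrm d'=\mathrm d+\sum F_j(x)\frac{\partial}{\partial\zeta_j},\qquad \mathfrak a=(z\cdot x-1,\ \theta\cdot x).$$
Then $\mathrm d'^2=0$ and $\mathrm d'\mathfrak a\subset\mathfrak a$. Setting $\zeta=0$ gives a map of complexes $\mathcal K\to\Omega$, written $\omega\mapsto\overline\omega$.

Consider the forms in $y$
$$F_j^\sharp(y)=F_j(y)-\mathrm d'\big(\zeta_j(z\cdot y)^{d_j}\big)=F_j(y)-F_j(x)(z\cdot y)^{d_j}+d_j(z\cdot y)^{d_j-1}\zeta_j\,(\theta\cdot y).$$
Their coefficients are even and $\mathrm d'$-closed, and $F_j^\sharp(x)\in\mathfrak a$. So the substitution of $F^\sharp$ for $F$ induces a map of complexes
$$\Omega\to\mathcal K/\mathfrak a,\qquad\omega\mapsto\omega^\sharp,\qquad\text{with }\ \overline{\omega^\sharp}=\omega .$$

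**(2.3)** For a monomial $\omega\in\mathcal K$, let $p$ be its degree in $x$, $q$ its degree in $\theta$, $N$ its total degree in $(z,\theta)$, and $J$ the set of indices of its factors $\zeta_j$. Put
$$\kappa=\sum z_i\frac{\partial}{\partial\theta_i},\qquad \delta\omega=(p+r+1-q)\,\kappa\omega-\sum_i\frac{\partial^2\omega}{\partial x_i\,\partial\theta_i}.$$

LEMMA. *We have $\delta\mathfrak a\subset\mathfrak a$.*

PROOF: Regard $N$ as the Euler derivation in $(z,\theta)$. The derivations
$$\nabla_i=\frac{\partial}{\partial x_i}-z_iN-\theta_i\kappa,\qquad \iota_i=\frac{\partial}{\partial\theta_i}-x_i\kappa$$
preserve $\mathfrak a$, as one checks on its two generators. On a monomial $\omega$,
$$\sum_i\frac{\partial}{\partial\theta_i}\nabla_i\omega=\sum_i\frac{\partial^2\omega}{\partial x_i\,\partial\theta_i}-(N+r+2-q)\kappa\omega,\qquad \sum_ix_i\kappa\nabla_i\omega\equiv(p-N-1)\kappa\omega \pmod{\mathfrak a}.$$
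Therefore $\delta\omega\equiv-\sum\iota_i\nabla_i\omega \pmod{\mathfrak a}$ for every $\omega$. ∎

**(2.4)** The operator $L=\mathrm d'\delta+\delta\mathrm d'$ commutes with $\mathrm d'$ and with $G$, and it preserves $\mathfrak a$. Since $\mathrm d\kappa+\kappa\mathrm d=N$, on a monomial we have
$$L=(p+r-q)N+\mathrm d\kappa-\sum_i\frac{\partial^2}{\partial x_i\,\partial z_i}+L',$$
where $L'$ lowers $|J|$ and does not raise $N$. Thus $L$ is block triangular for the lexicographic order on $(|J|,N)$, with diagonal blocks $(p+r-q)N+\mathrm d\kappa$. As $(\mathrm d\kappa)^2=N\,\mathrm d\kappa$, these blocks are diagonalizable, with eigenvalues among $N(p+r-q)$ and $N(p+r-q+1)$.

Fix $a\in\mathbb Z$, $b\in\{0,1\}$ and a bound $N_0$. The monomials of degree $a$ with $q-|J|=b$ and $N\le N_0$ span an $L$-stable module, on which $p=a+N-d_J$. Define polynomials $P$ and $Q$ by
$$P(T)=1-T\,Q(T)=\prod_\ell\Big(1-\frac T\ell\Big),$$
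where $\ell$ runs, with repetitions, through the nonzero numbers in the list
$$N\,(a+N-d_J+r-|J|-b+i),\qquad 1\le N\le N_0,\quad J\subset\{1,\dots,c\},\quad i=0,1 .$$
Then $P(L)$ maps this module into the generalized kernel of $L$. In what follows $a$ and $b$ are those of the argument, and $N_0$ is large enough.

**(2.5) PROPOSITION.**

(a) *Let $f\in\Omega^0$ have degree $a$ and satisfy $\mathrm df=0$. Then*
$$\sigma(f)=P(L)f^\sharp$$
*belongs to $R\otimes A_a$ and restricts to $f$ on $U$. The map $\sigma$ is linear and equivariant, and it preserves the degree in each form.*

(b) *Let $\eta\in\Omega^1$ be a closed covariant of degree $a$, index $w$ and degree $b_j$ in $F_j$. Suppose that there is no nonzero covariant $\rho\in R[z]$ of index $w-1$, degree $e-a$ in $z$, degree $b_j-1$ in $F_j$, and the same degree as $\eta$ in $s$. Then*
$$\sigma_1(\eta)=\overline{\delta\,Q(L)\,\eta^\sharp}$$
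*is a covariant with the index and degrees of $\eta$, and $\mathrm d\sigma_1(\eta)=\eta$.*

PROOF: Let $\omega$ be $f$ or $\eta$, and compute with a representative in $\mathcal K$. Since $\mathrm d'\omega^\sharp\in\mathfrak a$,
$$\omega^\sharp-P(L)\omega^\sharp=L\,Q(L)\omega^\sharp\equiv\mathrm d'\delta\,Q(L)\omega^\sharp\pmod{\mathfrak a}.\tag{1}$$

(a) Here $q=|J|\le r-1$, so the eigenvalue $0$ occurs only for $N=0$. That block is $R\otimes A_a$, and $L$ vanishes on it. Hence $P(L)$ is the projection onto $R\otimes A_a$ along the other generalized eigenspaces. In particular it does not depend on $N_0$. The result does not depend on the representative either, because $R[x]\cap\mathfrak a=0$. Every term of $\delta Q(L)f^\sharp$ contains a factor $\zeta_j$, so (1) gives $\overline{\sigma(f)}=f$. The other assertions are clear from the formula.

(b) Now $1\le q=|J|+1\le r$. The eigenvalue $0$ occurs only for $p=0$ and $q=r$, on the kernel of $\mathrm d\kappa$, which is the image of $\kappa$. This space consists of the elements
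$$\zeta_1\cdots\zeta_c\ \kappa(\rho\,\theta_0\cdots\theta_r),\qquad \rho\in R[z]\text{ of degree }e-a\text{ in }z,$$
and $\rho$ is determined by the element. By triangularity the generalized kernel of $L$ is isomorphic to this space, compatibly with $G$ and with the gradings. The product $\theta_0\cdots\theta_r$ has index one. So the hypothesis says that the generalized kernel contains no nonzero covariant of the type of $\eta$. Since $G$ is reductive, $\eta$ has a covariant representative, and for it $P(L)\eta^\sharp=0$. Now apply (1). ∎

**(2.6) LEMMA.** *The hypothesis of (2.5)(b) holds in each of the following cases.*

(i) *$a>e$.*

(ii) *$w=2$, and $\eta$ has total degree $2c$ in $F_1,\dots,F_c,s$.*

(iii) *The multidegree of the curve is $(3)$ or $(2,2)$, $w$ is even, $\eta$ is linear in $s\in A_\mu$, and $a=\mu-d_1$.*

PROOF: Case (i) is obvious. Otherwise we regard $\rho$, by polarization in $z$, as a linear function of a form $g\in A_{e-a}$.

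In case (ii), full polarization turns $\rho$ into an equivariant map from a tensor product of $c+1=r$ symmetric powers of $A_1$ to $\wedge^{r+1}A_1$. By Pieri's rule the source contains only Schur modules with at most $r$ rows. So $\rho=0$.

In case (iii) we have $e=0$, the index of $\rho$ is odd, and $sg$ has degree $d_1$. It suffices to prove that $\rho(F,s,g)=0$ for monomials $s,g$ and for general $F$ in a normal form. For two quadrics, take both diagonal. Changing the sign of a variable absent from $sg$ fixes $F,s,g$ and has determinant $-1$, so $\rho=0$. For a cubic, take $F=x_0^3+x_1^3+x_2^3+\lambda x_0x_1x_2$. The substitution $\operatorname{diag}(1,\epsilon,\epsilon^2)$, with $\epsilon$ a primitive cube root of $1$, shows that $\rho=0$ unless $sg$ is $x_i^3$ or $x_0x_1x_2$. In those cases a transposition of the variables fixes $F,s,g$, and again $\rho=0$. ∎

## §3 Covariant Taylor series.

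**(3.1)** Define a vector $\xi$, a 1-form $\psi$ and a derivation $D$ by
$$v\cdot\xi=\det(\partial F_1,\dots,\partial F_c,z,v)\ \text{ for all covectors }v,\qquad\psi=\theta\cdot\xi,\qquad D=\sum\xi_i\nabla_i .$$
Since $\partial F_j\cdot\xi=0$, the derivation $D$ acts on $\Omega$. We have $Dx=\xi$, and $Dz=0$ because $z\cdot\xi=0$. The operator $D$ raises the degree by $e$, and it raises the index and the degree in each $F_j$ by one.

Let $U^0\subset U$ be the open set where the $\partial F_j$ are independent, that is, where $\xi\ne0$. For fixed $x$ these gradients are $r-1$ arbitrary elements of the $r$-dimensional space $x^\perp$. Hence $U\setminus U^0$ has codimension two. On $U^0$ the vectors $x,\xi$ are independent, and the $\partial F_j$ form a basis of their annihilator.

**(3.2) LEMMA.** *In $\Omega$ we have $\mathrm d\xi=-\psi x$, $\mathrm d\psi=0$, and*
$$\mathrm dD\omega=D\,\mathrm d\omega-(\deg\omega)\,\psi\,\omega .$$

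PROOF: The $r+1$ covectors $\partial F_1,\dots,\partial F_c,\ \theta,\ v-(v\cdot x)z$ annihilate $x$, so their determinant vanishes. Hence, for constant $v$,
$$v\cdot\mathrm d\xi=(v\cdot x)\det(\partial F_1,\dots,\partial F_c,\theta,z)=-(v\cdot x)\psi .$$
This is the first formula. The second follows from it and from $\theta\cdot x=0$. Finally, $\mathrm d$ commutes with each $\nabla_i$, as one sees on the generators. So $\mathrm dD-D\mathrm d=\sum\mathrm d\xi_i\,\nabla_i=-\psi\sum x_i\nabla_i$, and $\sum x_i\nabla_i$ acts as the degree $p-N$. ∎

**(3.3)** For $s_0,\dots,s_n\in A_m$ put
$$W(s_0,\dots,s_n)=\det(D^is_l)_{0\le i,l\le n}\in\Omega^0 .$$
By (3.2) and induction, $\mathrm dD^is$ is a combination of $s,\dots,D^{i-1}s$ with coefficients independent of $s\in A_m$. Therefore $\mathrm dW=0$.

Suppose that $F$ defines a smooth curve $X$, and let $u$ be a linear form. Embed the affine curve $X_u=\{F=0,\ u=1\}$ in $U^0$ by $z=u$. Then $D$ restricts to a nowhere vanishing vector field on $X_u$, and $W$ restricts to the Wronskian of the $s_l$.

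**(3.4)** Until the end of §4 we assume
$$d_j\ge2\ \text{ for all }j,\qquad e\ge0.\tag{$*$}$$
By (3.2) the form $D\psi$ is closed. It falls under (2.6)(ii), so
$$\Theta=\sigma_1(D\psi)\qquad\text{satisfies}\qquad\mathrm d\Theta=D\psi .$$
For a form $f$ of degree $\mu\ge1$ put $\lambda_i=i\mu+\binom i2e$, which is positive for $i\ge1$. Define $f_i\in\Omega^0$ and a series $\mathcal J(f)$ by
$$f_{-1}=0,\quad f_0=f,\quad f_{i+1}=Df_i+\lambda_i\Theta f_{i-1},\qquad\mathcal J(f)=\sum_{i\ge0}\frac{f_i}{\lambda_1\cdots\lambda_i}\,t^i .$$
On forms of a given degree $\mathcal J$ is $R$-linear, and $\mathcal J(F_j)=0$. We write $\mathcal J(x)$ for the vector with components $\mathcal J(x_a)$, so that $\mathcal J(x)=x+t\xi+\cdots$.

**(3.5) PROPOSITION.** *We have $\mathrm d\mathcal J(f)=-t\psi\,\mathcal J(f)$.*

PROOF: We show by induction that $\mathrm df_i=-\lambda_i\psi f_{i-1}$. This is clear for $i=0$. The degree of $f_i$ is $\mu+ie$, so (3.2) gives
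$$\mathrm dDf_i=-\lambda_i(D\psi)f_{i-1}-\lambda_i\psi\,(f_i-\lambda_{i-1}\Theta f_{i-2})-(\mu+ie)\psi f_i,$$
while
$$\mathrm d(\lambda_i\Theta f_{i-1})=\lambda_i(D\psi)f_{i-1}-\lambda_i\lambda_{i-1}\Theta\psi f_{i-2}.$$
The sum is $-(\lambda_i+\mu+ie)\psi f_i=-\lambda_{i+1}\psi f_i$. ∎

## §4 A resolution of the principal parts.

**(4.1) THEOREM (Euler formula for $\mathcal J$).** *Assume $(*)$. For $s\in A_\mu$, $\mu\ge1$, there are covectors $T_i(s)$ with entries in $R[x]$, linear in $s$, such that*
$$\hat\partial s=\sum_{i\ge0}T_i(s)\,t^{2i}\qquad\text{satisfies}\qquad\hat\partial s\cdot\mathcal J(x)=\mathcal J(s)\quad\text{in }\Omega^0[[t]].$$
*Here $T_0(s)=\partial s/\mu$. The covector $T_i(s)$ is a covariant of index $2i$, of degree $2i$ in each $F_j$, and of degree $\mu-1+2ie$ in $x$. It is given by the recursion (2)–(4) below.*

PROOF: For $\mu=1$ take $\hat\partial s=\partial s$. Let $\mu\ge2$. The choice of $T_0$ gives the identity modulo $t^2$. Let $i\ge1$, and suppose that $T_0,\dots,T_{i-1}$ give it modulo $t^{2i}$. Write
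$$\mathcal J(s)-\sum_{l<i}t^{2l}\,T_l(s)\cdot\mathcal J(x)=t^{2i}(q_0+q_1t+\cdots).\tag{2}$$
The $T_l$ do not involve $z$, so (3.5) gives $\mathrm dq_0=0$ and $\mathrm dq_1=-\psi q_0$. We must find a polynomial covector $T_i$ with $T_i\cdot x=q_0$ and $T_i\cdot\xi=q_1$.

We first solve these equations in $\Omega^0$. For $g\in\Omega^0$ let $\nabla g$ be the covector with components $\overline{\nabla_ag^\sharp}$, so that $Dg=\nabla g\cdot\xi$. For a form $f$ put
$$\beta_1(f)=\nabla f,\qquad\beta_{l+1}(f)=\nabla f_l+\lambda_l\Theta\,\beta_{l-1}(f)\qquad(l=2,4,\dots).$$
By (3.4), $f_l=\beta_l(f)\cdot\xi$ for odd $l$. By (2), $q_1$ is a combination of terms $f_l$ with $l$ odd and $f\in\{s,x_0,\dots,x_r\}$. Let $\beta$ be the same combination of the $\beta_l(f)$, and put
$$\alpha=\beta+(q_0-\beta\cdot x)\,z.\tag{3}$$
Then $\alpha\cdot x=q_0$ and $\alpha\cdot\xi=q_1$. Moreover $\alpha$ is a covariant with the index and degrees required of $T_i$.

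Next we remove the dependence on $z$. We have
$$\mathrm d\alpha\cdot x=\mathrm dq_0=0,\qquad\mathrm d\alpha\cdot\xi=\mathrm dq_1-\alpha\cdot\mathrm d\xi=-\psi q_0+\psi q_0=0 .$$
By (3.1) there are unique 1-forms $\eta_j$ on $U^0$, given by Cramer's rule, such that $\mathrm d\alpha=\sum\eta_j\,\partial F_j$. They extend to $U$, because $U\setminus U^0$ has codimension two. By uniqueness they are closed covariants. The form $\eta_j$ has index $2i$, degree $a=\mu+2ie-d_j$, and total degree $2ic$ in $F_1,\dots,F_c,s$.

Lemma (2.6) applies to each $\eta_j$. If $i=1$, use (ii). For the other cases note that $e+2=\sum(d_l-1)$. If $e\ge1$ and $i\ge2$, then $d_j\le e+3$ gives $a\ge3e-1>e$, and we use (i). If $e=0$, the multidegree is $(3)$ or $(2,2)$, and we use (iii).

Hence $\alpha-\sum\sigma_1(\eta_j)\,\partial F_j$ is closed. It has the same pairings with $x$ and $\xi$ as $\alpha$. By (2.5)(a),
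$$T_i(s)=\sigma\Big(\alpha-\sum_j\sigma_1(\eta_j)\,\partial F_j\Big)\tag{4}$$
has all the required properties. ∎

Substituting $s=F_j$, we obtain the relations
$$\hat\partial F_j\cdot\mathcal J(x)=0.\tag{5}$$

**(4.2)** Fix $m,n\ge1$ and put $h=\lfloor(n+1)/2\rfloor$. On $\mathbb P^r$ consider the graded free modules
$$\mathcal F_1=\bigoplus_{i=0}^{h-1}\bigoplus_{j=1}^c\mathcal O(m-d_j+2ie),\qquad\mathcal F_0=\bigoplus_{i=0}^{h-1}\mathcal O(m-1+2ie)^{r+1}\ \oplus\ \mathcal O(m+ne)^{\,n+1-2h}.$$
The last summand is present only for even $n$. For a series of covectors $v=\sum v_it^{2i}$, let $[v]$ be the column
$$[v]=(v_0,\dots,v_{h-1})\quad(n\text{ odd}),\qquad[v]=(v_0,\dots,v_{h-1},\,v_h\cdot x)\quad(n\text{ even}).$$
Let $\Phi:\mathcal F_1\to\mathcal F_0$ be the matrix with columns $[t^{2i}\hat\partial F_j]$, for $0\le i<h$ and $1\le j\le c$. For $s_0,\dots,s_n\in A_m$ put
$$M(s_0,\dots,s_n)=\Big(\ [\hat\partial s_0]\ \ \cdots\ \ [\hat\partial s_n]\ \ \Big|\ \ \Phi\ \Big):\ \mathcal O^{n+1}\oplus\mathcal F_1\to\mathcal F_0 .$$
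This is a square matrix of forms, of size $n+1+ch$. Its entries have degree at most $n+1$ in each $F_j$.

**(4.3) PROPOSITION.** *Define $\pi[v]=v\cdot\mathcal J(x)\bmod t^{n+1}$. At each point of $U^0$ the sequence*
$$0\to\mathcal F_1\xrightarrow{\ \Phi\ }\mathcal F_0\xrightarrow{\ \pi\ }k[t]/(t^{n+1})\to0$$
*is exact, and $\pi[\hat\partial s]=\mathcal J(s)$. With $\lambda_i=im+\binom i2e$, we have on $U$*
$$\det M(s_0,\dots,s_n)=\pm\frac{W(s_0,\dots,s_n)}{(d_1\cdots d_c)^h\,\prod_{i=1}^n(\lambda_1\cdots\lambda_i)} .$$

PROOF: The class of $v\cdot\mathcal J(x)$ depends only on $[v]$. By (5) we have $\pi\Phi=0$, and by (4.1) we have $\pi[\hat\partial s]=\mathcal J(s)$. Both maps are triangular with respect to the powers of $t^2$. For $i<h$ the $i$-th graded piece is
$$0\to k^c\to k^{r+1}\to k^2\to0,$$
where the first map is given by the $\partial F_j/d_j$ and the second is $v\mapsto(v\cdot x,v\cdot\xi)$. It is exact by (3.1). For even $n$ there is one more piece, the identity of $k$. This proves exactness.

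It follows that $\det(y_0,\dots,y_n\,|\,\Phi)=C\det(\pi y_0,\dots,\pi y_n)$, with $C$ independent of the vectors $y_l\in\mathcal F_0$. Choose a covector $v$ with $v\cdot\xi=1$. Take for the $y_l$ the covectors $z$ and $v$ in each of the $h$ blocks, together with the last basis vector if $n$ is even. Both determinants are then block triangular, and we find $C=\pm(d_1\cdots d_c)^{-h}$.

Finally, for $f\in A_m$ the element $f_i$ is $D^if$ plus a combination of lower derivatives with coefficients independent of $f$. This gives the stated formula on $U^0$, and hence on $U$. ∎

**(4.4) COROLLARY.** *If $F$ defines a smooth curve $X$, there is an exact sequence*
$$0\to\mathcal F_1|_X\xrightarrow{\ \Phi\ }\mathcal F_0|_X\to\mathcal P^n_X(\mathcal O_X(m))\to0,$$
*in which $[\hat\partial s]$ maps to the $n$-jet of $s$ for every $s\in A_m$.*

PROOF: The definition of $\mathcal J$ and Proposition (3.5) apply to any local section $f$ of $\mathcal O_X(m)$, regarded as a homogeneous function on the cone. For a fixed vector $y$ in the fibre of $\mathcal F_0$ at $x$, the difference $q=\pi y-\mathcal J(f)$ satisfies $\mathrm dq=-t\psi q$. If it vanishes for one $z$, it therefore vanishes for all $z$. So solving $\pi y=\mathcal J(f)$ defines a differential operator $\mathcal O_X(m)\to\operatorname{coker}\Phi|_X$, independent of $z$.

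On $X_u$ this operator differs from $f\mapsto(f,Df,\dots,D^nf)$ by an invertible matrix. It thus induces an isomorphism $\mathcal P^n_X(\mathcal O_X(m))\cong\operatorname{coker}\Phi|_X$. ∎

## §5 Hessians.

A smooth complete intersection curve is also a complete intersection in its linear span, and lines and conics have no $m$-flexes. So for an individual curve the assumption $(*)$ is no restriction.

**(5.1) THEOREM.** *Let $X\subset\mathbb P^r$ be a smooth complete intersection curve satisfying $(*)$, and let $m\ge1$. Let $s_0,\dots,s_n\in A_m$ restrict to a basis of $H^0(X,\mathcal O_X(m))$. Then $M(s_0,\dots,s_n)$ is a homomorphism of graded free modules on $\mathbb P^r$ whose restriction to $X$ is quasi-isomorphic to $\tau$. The polynomial $\det M(s_0,\dots,s_n)$ is an $m$-Hessian of $X$.*

PROOF: The first statement is (4.4). The second follows from (4.3) and (3.3). ∎

Such forms $s_l$ exist because $X$ is projectively normal. The same proof applies to the inflection divisor of any linear subsystem of $|\mathcal O_X(m)|$.

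**(5.2)** We now eliminate the choice of a basis. In this paragraph and the next, the $d_j\ge1$ are arbitrary. Let $K_i=\bigoplus_{|J|=i}A_{m-d_J}$ be the terms of the Koszul complex of $F$ in degree $m$, and put $n+1=\sum(-1)^i\dim K_i$. On $U$ we have the complex of free modules
$$0\to K_c\otimes\mathcal O_U\to\cdots\to K_0\otimes\mathcal O_U\to\mathcal O_U^{\,n+1}\to0,$$
whose last map is $s\mapsto(s,Ds,\dots,D^ns)$. Let $w_m$ be its determinant in the monomial bases, that is, the usual alternating product of minors ([GKZ], Appendix A; [KM]). Where $F$ is a regular sequence, $K_\bullet$ resolves a vector bundle $\mathcal H$ of rank $n+1$ and trivializes $\det\mathcal H$. There $w_m$ is the determinant of $\mathcal H\to\mathcal O_U^{\,n+1}$.

**(5.3) THEOREM.** *For all $r,m,d_1,\dots,d_{r-1}$, the function $w_m$ is regular and closed on $U$. The polynomial*
$$H_m=\sigma(w_m)=\prod_\ell\Big(1-\frac L\ell\Big)\ w_m(F^\sharp,x,z)$$
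*is a covariant $m$-Hessian. Its degrees in $x$ and in $F_j$ are*
$$(n+1)m+\binom{n+1}2e\qquad\text{and}\qquad\binom{n+1}2+\sum_{J\ni j}(-1)^{|J|}\dim A_{m-d_J}.$$
*If the $d_j$ are all equal, the hypersurface $H_m=0$ depends only on the curve and not on its equations.*

PROOF: Suppose that $F_1,\dots,F_{j-1}$ is a regular sequence and $F_1,\dots,F_j$ is not. Then $F_j$ vanishes on one of finitely many projective varieties of dimension at least two. This imposes at least three linear conditions on $A_{d_j}$, and so at least two on the forms vanishing at $x$. Hence $w_m$ is regular outside a subset of codimension two in $U$, and therefore on all of $U$.

Choose $s_0,\dots,s_n$ giving a basis of $\mathcal H$ generically. Then $w_m$ is $W(s_0,\dots,s_n)$ times a rational function of $F$ alone, so $\mathrm dw_m=0$ by (3.3). On each affine piece $X_u$ of a smooth curve, $w_m$ is a nonzero constant multiple of the Wronskian.

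The complex in (5.2) is equivariant once the summands of $\mathcal O_U^{\,n+1}$ are twisted by characters. So $w_m$ is a covariant. Its degrees are found by scaling $x$ and the $F_j$. Proposition (2.5)(a) now gives the assertions about $H_m$.

If the $d_j$ are equal, $GL_c$ acts on $(F_j)$ and on $(\zeta_j)$. It commutes with $\sharp$ and with $L$, and it multiplies $w_m$ by a character. ∎

**(5.4) THEOREM.** *Assume $(*)$.*

(a) *Suppose that $r=2$, or that $m\le\min d_j$. Then there is an explicit $G$-equivariant square matrix of forms, with entries polynomial in $F$, whose determinant is a covariant $m$-Hessian with the degrees in (5.3).*

(b) *For all $r$ and $m$ there is a $G$-equivariant square matrix of forms, with entries polynomial in $F$, whose determinant is an $m$-Hessian of every smooth curve $F=0$.*

PROOF: (a) Let $m\le\min d_j$. Take the columns $[\hat\partial s]$ for all monomials $s$ of degree $m$, and all columns of $\Phi$ except the $[\hat\partial F_j]$ with $d_j=m$. This matrix is square and equivariant. Complete the $F_j$ of degree $m$ to a basis of $A_m$ by forms $s_0,\dots,s_n$, and let $\Delta$ be the determinant of this basis. A change of basis turns our matrix into $M(s_0,\dots,s_n)$. By (4.3) its determinant on $U$ is therefore a nonzero constant times $W(s_0,\dots,s_n)/\Delta=\pm w_m$. The remaining plane cases are treated in (5.6).

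(b) The tuples $F$ that do not define a smooth curve form a hypersurface, the discriminant [Be]. Its complement $S$ is affine. Over $S$ the image $B_i\subset K_i$ of the Koszul differential $\partial_K$ is a direct summand. Applying the Reynolds operator of $G\times\mathbb G_m^c$ to a projection onto $B_i$, we obtain invariant complements $K_i=B_i\oplus C_i$.

Let $\chi$ vanish on $C_i$ and be inverse to $\partial_K:C_{i+1}\to B_i$ on $B_i$. Then $\partial_K+\chi:K_{\rm even}\to K_{\rm odd}$ is surjective, with kernel $C_0\cong\mathcal H$. Consider the map
$$K_{\rm even}\otimes\mathcal O\ \oplus\ \mathcal F_1\to K_{\rm odd}\otimes\mathcal O\ \oplus\ \mathcal F_0,\qquad(y,f)\mapsto\big((\partial_K+\chi)y,\ [\hat\partial y_0]+\Phi f\big),$$
where $y_0$ is the component of $y$ in $K_0$. It is equivariant. At each $F\in S$ its determinant is a nonzero multiple of $\det M(s_0,\dots,s_n)$, for a basis $s_l$ of $C_0$. It remains to apply (5.1) and to clear denominators by a power of the discriminant. ∎

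For the rest of the article $r=2$, and $F$ is a ternary form of degree $d\ge3$. We write $\partial_y$ for the derivative in the direction of a vector $y$. We denote by $\mathsf H_s$ the matrix of second derivatives of a form $s$, and by $\mathsf H^*$ the adjugate of $\mathsf H_F$.

**(5.5) LEMMA.** *At a point of $U^0$ the following hold.*

(a) *If $s\in A_m$ has multiplicity at least $2i+1$ at $x$, then*
$$T_i(s)\cdot y=\frac{\partial_y\partial_\xi^{2i}s}{\lambda_1\cdots\lambda_{2i+1}} .$$
*If the multiplicity is at least $2i+2$, then $T_i(s)=0$.*

(b) *If $g(y)$ is a form with $\sum x_a\,\partial g/\partial y_a=0$, then $\partial_\xi^2g=\square g$, where*
$$\square=-\frac1{(d-1)^2}\sum_{a,b}\mathsf H^*_{ab}\frac{\partial^2}{\partial y_a\,\partial y_b}.$$

PROOF: By covariance we may take $x=z=(1,0,0)$. Then $\partial F=(0,f_1,f_2)$ and $\xi=(0,f_2,-f_1)$.

(a) Give each coefficient of $F$ or $s$ a weight equal to the degree in $(x_1,x_2)$ of its monomial. By covariance under $\operatorname{diag}(1,\lambda,\lambda)$, the three components of $T_i(s)$ have weights $4i$, $4i+1$, $4i+1$. Each of their terms contains $2i$ coefficients of $F$, of weight at least $1$, and one coefficient of $s$, of weight at least the multiplicity. This proves the second assertion.

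It also shows that, for multiplicity at least $2i+1$, the value $T_i(s)\cdot y$ depends only on $\xi$, on $(y_1,y_2)$, and on the part of $s$ of degree $2i+1$ in $(x_1,x_2)$. It is $SL_2$-invariant. By the Clebsch–Gordan rule it is a constant multiple of $\partial_y\partial_\xi^{2i}s$. The $T_l(s)$ with $l<i$ vanish at our point. So $T_i(s)\cdot\xi$ is the coefficient of $t^{2i+1}$ in $\mathcal J(s)$, which is $\partial_\xi^{2i+1}s/(\lambda_1\cdots\lambda_{2i+1})$. This fixes the constant.

(b) The first row of $\mathsf H_F$ is $(d-1)(0,f_1,f_2)$. Hence $\mathsf H^*_{ab}=-(d-1)^2\xi_a\xi_b$ for $a,b\in\{1,2\}$. The claim follows because $g$ does not involve $y_0$. ∎

**(5.6)** We finish the proof of (5.4)(a). Let $l=m-d\ge0$, and let $\nu$ be the even one of the numbers $l+2$ and $l+3$. Then $\nu\le m\le n$. Let $p^i(s)=\partial_y^is/i!$ be the $i$-th polar of $s$, a form of degree $i$ in $y$. We define a graded free module $\mathcal G$, a map $\varphi:\mathcal G\to\mathcal G'$ of graded free modules, and a series $v$ depending linearly on an element of $\mathcal G$.

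If $l$ is even, put
$$\mathcal G=A_m\otimes\mathcal O,\qquad\varphi(s)=p^{l+1}(s),\qquad v(s)=\hat\partial s .$$
If $l$ is odd, put $\mathcal G=A_m\otimes\mathcal O\oplus A_{l+1}\otimes\mathcal O(-1)$, write $g=g(y)$ for the second component, and set
$$\varphi(s,g)=\Big(p^{l+2}(s)-g\,p^1(F),\ \sum_ax_a\frac{\partial g}{\partial y_a}\Big),\qquad v(s,g)=\hat\partial s-\frac{d\cdot\square^{(l+1)/2}g}{\lambda_1\cdots\lambda_{l+2}}\ t^{\,l+1}\,\hat\partial F .$$
Let $\mathcal F_1'$ and $\mathcal F_0'$ be obtained from $\mathcal F_1$ and $\mathcal F_0$ by deleting the blocks with $2i<\nu$. Let $[v]'$ be the corresponding part of $[v]$. The required matrix is
$$M':\ \mathcal G\oplus\mathcal F_1'\to\mathcal G'\oplus\mathcal F_0',\qquad(\omega,f)\mapsto\big(\varphi(\omega),\ [v(\omega)]'+\Phi f\big).$$
It is polynomial and equivariant. We claim that it is square, and that $\det M'$ is a nonzero constant times $w_m$ on $U$.

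Work at a point of $U^0$, with $x=(1,0,0)$. If $s=\sum x_0^{m-j}s^{(j)}(x_1,x_2)$, then
$$p^i(s)=\sum_{j\le i}\binom{m-j}{i-j}y_0^{\,i-j}s^{(j)}(y_1,y_2).$$
It follows that $\varphi$ is surjective. Since $n+1=\binom{m+2}2-\binom{l+2}2$, the kernel of $\varphi$ has dimension $n+1-\nu$ in both cases. The same formula shows that on $\ker\varphi$ the form $s$ has multiplicity at least $l+2$ at $x$, and that $s^{(l+2)}=g\,p^1(F)$ when $l$ is odd.

On $\ker\varphi$ the series $v$ is divisible by $t^\nu$. For even $l$ this is (5.5)(a). For odd $l$, the same lemma gives $T_i(s)=0$ for $2i<l+1$, and
$$T_{(l+1)/2}(s)=\frac{\partial_\xi^{\,l+1}g}{\lambda_1\cdots\lambda_{l+2}}\ \partial F .$$
By (5.5)(b) this cancels against the second term of $v$. In both cases $v\cdot\mathcal J(x)=\mathcal J(s)$, by (4.1) and (5). The proof of (4.3) shows that $\pi$ identifies $\mathcal F_0'/\Phi\mathcal F_1'$ with $(t^\nu)/(t^{n+1})$. So $M'$ is square, and on $U^0$ its determinant has the same divisor as the determinant of
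$$\mathcal J:\ \ker\varphi\to(t^\nu)/(t^{n+1}).\tag{6}$$

On the other hand, $w_m$ has the same divisor as the determinant of $\mathcal J:\mathcal H\to k[t]/(t^{n+1})$, where $\mathcal H=A_m/FA_l$. The induced map $\mathcal H\to k[t]/(t^\nu)$ is surjective. Indeed, if $u$ is a linear form with $u\cdot x=0$ and $u\cdot\xi\ne0$, then $\mathcal J(x_0^{m-i}u^i)$ has order exactly $i$ at our point.

A nonzero element of $FA_l$ has multiplicity at most $l+1$ at $x$. So $\ker\varphi$ injects into the kernel of $\mathcal H\to k[t]/(t^\nu)$, and the two have the same dimension. Hence $w_m$ also has the same divisor as the determinant of (6).

Thus $\det M'/w_m$ is a unit on $U^0$. It is then a unit on $U$, and so a constant. ∎

**(5.7) EXAMPLE.** For plane curves the first steps of the recursion can be carried out by hand. With $s$ of degree $\mu$, one finds
$$\Theta=\frac{z^t\,\mathsf H^*z}{2(d-1)},\qquad T_1(s)\cdot x=-\frac{\operatorname{tr}(\mathsf H^*\mathsf H_s)}{(d-1)^2\mu(2\mu+d-3)},$$
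$$T_1(s)\cdot y=-\frac{2(d-2)\operatorname{tr}\big(\mathsf H^*\,\partial_y\mathsf H_s\big)+(2\mu+3d-7)\operatorname{tr}\big((\partial_y\mathsf H^*)\,\mathsf H_s\big)}{6(d-1)^2(d-2)\,\mu\,(2\mu+d-3)(\mu+d-3)} .$$
For $m=1$ we have $n=2$, and
$$M(x_0,x_1,x_2)=\begin{pmatrix}I_3&\partial F/d\\0&T_1(F)\cdot x\end{pmatrix},\qquad\det M=-\frac{\det\mathsf H_F}{d(d-1)^3}.$$
This is Hesse's formula. For $m=2$ the matrix has size $9$. For $m=3$ and $d\ge4$ it has size $15$. For $m=d-3\ge1$ we find that the Weierstrass divisor of a smooth plane curve of genus $g$ is cut out by a covariant determinant of size $g+\lfloor g/2\rfloor$.
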